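\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{Lowering the Alon--Tarsi number of a planar graph to three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Kim and Zhu asked for the least integer $d$ such that every planar graph $G$ has a subgraph $H$ of maximum degree at most $d$ for which $G-E(H)$ is $3$-choosable, is $3$-paintable, or has Alon--Tarsi number at most $3$. Anderson asked for the least $d$ such that every planar graph is $d$-defective DP-$3$-colourable. In each of these problems the known bounds were $4\le d\le 6$. We prove that the answer to each of them is $d=4$.
\end{abstract}

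\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges.
Give each vertex $v$ of a graph $G$ a variable $X_v$. The \emph{graph polynomial} of $G$, defined up to sign, is $\prod_{uv\in E(G)}(X_u-X_v)$. The \emph{Alon--Tarsi number} $AT(G)$ is the least $k$ such that some monomial with all exponents smaller than $k$ has a non-zero coefficient in this polynomial. A graph with $AT(G)\le k$ is $k$-choosable~\cite{AT}, and it is even $k$-paintable, that is, online $k$-choosable~\cite{Schauz}.

A colouring is \emph{$d$-defective} if its monochromatic edges form a graph of maximum degree at most $d$. Cowen, Cowen and Woodall~\cite{CCW} showed that planar graphs are $2$-defective $3$-colourable. Eaton and Hull~\cite{EH} and \v{S}krekovski~\cite{Skr} extended this to arbitrary lists of size $3$. For the online version, Gutowski, Han, Krawczyk and Zhu~\cite{GHKZ} showed that the best defect is $3$.

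In these results the monochromatic edges depend on the lists. Kim, Kim and Zhu~\cite{KKZ} asked what happens when they must be chosen in advance. Is there a constant $d$ such that every planar graph $G$ has a subgraph $H$ with $\Delta(H)\le d$ for which $G-E(H)$ is $3$-choosable, or $3$-paintable, or has Alon--Tarsi number at most $3$? If so, what is the least such $d$? They constructed a planar graph $G$ such that $G-E(H)$ is not $3$-choosable for any subgraph $H$ with $\Delta(H)\le 3$. Hence $d\ge 4$ in all three versions. Cho, Choi, Kim, Park, Shan and Zhu~\cite{CCKPSZ} later proved that a planar graph can be made $2$-degenerate by deleting the edges of a subgraph of maximum degree at most $6$. This gives $d\le 6$, which is the best upper bound we know of. Gon\c{c}alves~\cite{Gon} proved that every planar graph decomposes into three forests, one of which has maximum degree at most $4$. This does not answer the question, since a union of two forests may contain $K_4$. Our first result closes the gap.

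\begin{theorem}\label{thm:AT}
Every planar graph $G$ has a subgraph $H$ with $\Delta(H)\le 4$ such that $AT(G-E(H))\le 3$.
\end{theorem}

Thus $d=4$ for choosability, for paintability and for the Alon--Tarsi number.

The same gap occurs for DP-colouring, which was introduced by Dvo\v{r}\'ak and Postle~\cite{DP} under the name correspondence colouring. A \emph{$k$-fold cover} of $G$ gives each vertex a set of $k$ colours, and gives each edge $uv$ a matching between the colours of $u$ and the colours of $v$. When a colour is selected at each vertex, an edge is a \emph{conflict} if the colours selected at its ends are matched. The graph is \emph{$d$-defective DP-$k$-colourable} if every $k$-fold cover has a selection in which each vertex is incident with at most $d$ conflicts. Anderson~\cite{And} asked for which $d$ and $k$ all planar graphs have this property. He constructed a planar graph that is not $3$-defective DP-$3$-colourable, and deduced from~\cite{CCKPSZ} that the least defect for $k=3$ lies between $4$ and $6$. We show that it is $4$.

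\begin{theorem}\label{thm:DP}
Every planar graph is $4$-defective DP-$3$-colourable.
\end{theorem}

Both theorems come from one statement about products of linear forms. A \emph{weighting} of $G$ over a field $\F$ assigns to each edge $uv$ a linear form $\ell_{uv}=\alpha X_u+\beta X_v$, where $\alpha$ and $\beta$ are non-zero elements of $\F$ that may depend on the edge. Graph polynomials with such coefficients were used for group colouring in~\cite{BGGSZ} and for DP-colouring in~\cite{KM}.

\begin{theorem}\label{thm:weighted}
Let $G$ be a planar graph with a weighting over any field. Then $G$ has a subgraph $H$ with $\Delta(H)\le 4$ such that some monomial with all exponents at most $2$ has a non-zero coefficient in $\prod_{e\in E(G)\setminus E(H)}\ell_e$.
\end{theorem}

Theorem~\ref{thm:AT} is the case $\F=\mathbb{R}$ and $\ell_{uv}=X_u-X_v$. The subgraph $H$ that we construct may contain cycles. So the variant of the problem in~\cite{KKZ} in which $H$ is required to be a forest is not settled here.

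Section~\ref{sec:core} contains the main argument, which treats near triangulations without separating triangles. As in Thomassen's proof of $5$-choosability~\cite{Tho}, we either split the graph along a chord or remove one boundary vertex. As in~\cite{CCKPSZ,Gon}, the induction carries bounds on the degrees of the boundary vertices in $H$. We also use an idea of Zhu~\cite{Zhu} and of Grytczuk and Zhu~\cite{GZ}: if the expected monomial cancels when a vertex is put back, then a nearby monomial of the smaller graph must have a non-zero coefficient. Using that monomial costs an additional edge of $H$, and the main task is to make room for this edge. Section~\ref{sec:all} deduces Theorem~\ref{thm:weighted}, and Section~\ref{sec:DP} deduces Theorem~\ref{thm:DP}.

The following notation is used throughout. From now on we treat $H$ as a set of edges, and $\deg_H(v)$ is the number of edges of $H$ incident with $v$. We write $H+e$ and $H-e$ for adding and removing an edge. For a set $F$ of edges of a weighted graph, let $P_F=\prod_{e\in F}\ell_e$, which is a homogeneous polynomial. For an integer-valued function $\eta$ on the vertices, $[\eta]P$ denotes the coefficient of $\prod_v X_v^{\eta(v)}$ in $P$. It is $0$ if $\eta$ takes a negative value. Such functions are extended by $0$ outside their domains, and $\one_v$ is the function that is $1$ at $v$ and $0$ elsewhere.

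A \emph{near triangulation} is a plane graph whose outer face is bounded by a cycle, the \emph{boundary cycle}, and whose inner faces are bounded by triangles. It is a \emph{triangulation} if the boundary cycle is a triangle. Vertices not on the boundary cycle are \emph{interior}, and a \emph{chord} is a chord of the boundary cycle. A \emph{separating triangle} is a triangle, other than the boundary cycle, that has a vertex inside it.

\section{Proof for graphs without separating triangles}\label{sec:core}

We begin with a lemma for combining monomials.

\begin{lemma}\label{lem:glue}
Let $P_1$ and $P_2$ be homogeneous polynomials with $[\eta_1]P_1\ne0$ and $[\eta_2]P_2\ne 0$. If no variable $X_v$ with $\eta_2(v)>0$ occurs in $P_1$, then $[\eta_1+\eta_2](P_1P_2)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\theta_1+\theta_2=\eta_1+\eta_2$, where $[\theta_1]P_1\neq0$ and $[\theta_2]P_2\ne0$. Whenever $\eta_2(v)>0$ we have $\theta_1(v)=0$, so $\theta_2(v)\ge\eta_2(v)$ for all $v$. Since $P_2$ is homogeneous, $\theta_2=\eta_2$, and hence $\theta_1=\eta_1$. The coefficient in question is therefore $[\eta_1]P_1\cdot[\eta_2]P_2$.
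\end{proof}

Let $G$ be a weighted near triangulation with boundary cycle $xyw_1\ldots w_m$, and put $w_{m+1}=x$. To start the induction, we also allow $G$ to be the single edge $xy$, with $m=0$.

A \emph{frame} of $(G,x,y)$ consists of the following.
\begin{itemize}
\item A partition of the path $w_1\ldots w_{m+1}$ into vertex-disjoint subpaths, called \emph{segments}, each of which is an induced path of $G$. The segment containing $x$ is \emph{terminal}.
\item At most one \emph{mark}. It is placed either on a non-terminal segment or on one of the vertices $w_1,\ldots,w_m$. A mark on a vertex $v$ is different from a mark on the one-vertex segment $\{v\}$.
\end{itemize}
A segment is \emph{free} if it is neither terminal nor marked. (A free segment may contain a marked vertex.) The \emph{last} vertex of a segment is the one with the largest index. An edge $w_iw_{i+1}$ that belongs to a segment is a \emph{link}, with \emph{tail} $w_i$ and \emph{head} $w_{i+1}$.

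We consider quadruples $(H,L,\varphi,\eta)$, where $H\subseteq E(G)\setminus\{xy\}$, where $L\subseteq H$ is a set of links, where $\varphi$ assigns each inner face to one of its three vertices, and where $\eta\colon V(G)\to\{0,1,2\}$. A link may belong to $H$ without belonging to $L$. The \emph{load} of a vertex $w$ is
\[
\lambda(w)=\deg_{H\setminus L}(w)+|\varphi^{-1}(w)|+
\begin{cases}
2&\text{if $w$ is the tail of a link in $L$,}\\
0&\text{otherwise.}
\end{cases}
\]
So a link in $L$ counts twice at its tail and not at all at its head. For $w\in\{w_1,\ldots,w_m\}$, let $\varepsilon(w)\in\{0,1,2\}$ be the number of true statements among ``$w$ is the last vertex of its segment'' and ``the mark is on the vertex $w$'', and put
\[
\mu(w)=\lambda(w)+\eta(w)+\varepsilon(w).
\]
We distinguish three \emph{types} of such vertices. The vertex $w$ is
\begin{itemize}
\item \emph{normal} if $\eta(w)=1$ and $\mu(w)\le4$;
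\item \emph{heavy} if $\eta(w)=2$, $\mu(w)\le 4$, and $w$ is not the tail of a link in $L$;
\item \emph{overloaded} if $\eta(w)=1$, $\mu(w)=5$, and $w$ is the last vertex of its segment.
\end{itemize}

These definitions have the following purpose. A face assigned to $w$ reserves one edge of $H$ at $w$, to be used in Section~\ref{sec:all} for the part of the graph that lies inside this face. A segment is a path of neighbours of a vertex that has been removed. When that vertex is put back, $\mu(w)$ becomes the load of $w$, and the returning vertex spends one unit of its own load on a heavy or overloaded neighbour. The mark records that a unit is missing at the marked place, and that $y$ offers one unit in exchange.

\begin{theorem}\label{thm:core}
Let $G$ be a weighted near triangulation with boundary cycle $xyw_1\ldots w_m$ and no separating triangle, or let $G$ be the single edge $xy$. For every frame of $(G,x,y)$ there is a quadruple $(H,L,\varphi,\eta)$ with the following properties.
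\begin{itemize}
\item[\rm(i)] $[\eta]P_{E(G)\setminus(H+xy)}\ne0$.
\item[\rm(ii)] Every interior vertex has load at most $4$.
\item[\rm(iii)] $\eta(x)=\eta(y)=0$, $\lambda(x)=0$ and $\lambda(y)\le1$. If there is no mark, then $\lambda(y)=0$.
\item[\rm(iv)] The vertices $w_1,\ldots,w_m$ are all normal, except that each free segment may contain one vertex that is heavy or overloaded.
\end{itemize}
\end{theorem}

We call such a quadruple a \emph{solution}.

\begin{proof}
The proof is by induction on $|V(G)|$. If $G$ is the edge $xy$, take $H=L=\emptyset$ and $\eta=0$. Now let $m\ge1$. Put $v=w_1$, and let $S$ be the segment containing $v$. The smaller graphs constructed below have no separating triangles, because $G$ has none.

\medskip
\noindent{\bf Case 1} The vertex $v$ is incident with a chord $vt$, where $t=w_j$ and $3\le j\le m+1$.

Since $S$ is an induced path, it does not contain $t$. So $S$ lies in $\{w_1,\ldots,w_{j-1}\}$ and is not terminal. The chord divides $G$ into two smaller near triangulations. Let $G_1$ be the one containing $y$, and let $G_2$ be the one containing $w_2$. We define frames of $(G_1,x,y)$ and of $(G_2,t,v)$. Note that in $G_2$ the vertex $t$ has the role of $x$, and $v$ has the role of $y$.

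The segments of $G_1$ are $\{v\}$ and the non-empty intersections of the segments of $G$ with $w_j\ldots w_{m+1}$. The segments of $G_2$ are the non-empty intersections of the segments of $G$ with $w_2\ldots w_j$, and the one containing $t$ is terminal. The marks are placed as follows.
\begin{itemize}
\item[(a)] If the mark of $G$ is on the segment $S$, then mark the segment $\{v\}$ in $G_1$. In $G_2$, mark the segment $S-v$ if it is non-empty, and mark nothing otherwise.
\item[(b)] If the mark of $G$ is on a vertex of $\{w_2,\ldots,w_{j-1}\}$, or on a segment contained in this set, then keep this mark in $G_2$ and mark the segment $\{v\}$ in $G_1$.
\item[(c)] Otherwise $G$ has no mark, or its mark is on a vertex of $G_1$, or its mark is on a segment that meets $\{w_j,\ldots,w_m\}$. Then $G_1$ inherits the mark, if there is one; a marked segment is replaced by its part in $G_1$. We first choose a solution for $G_1$. If $S\ne\{v\}$ and $v$ is heavy in this solution, then mark the segment $S-v$ in $G_2$. Otherwise mark nothing in $G_2$.
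\end{itemize}

For $i=1,2$, let $(H_i,L_i,\varphi_i,\eta_i)$ be a solution for $G_i$ given by the induction hypothesis, where in (c) we use the solution for $G_1$ already chosen. Let $\lambda_i$ and $\mu_i$ be the associated functions. Put
\[
H=H_1\cup H_2,\qquad L=L_1\cup L_2,\qquad \varphi=\varphi_1\cup\varphi_2,\qquad \eta=\eta_1+\eta_2.
\]
Every link of $G_1$ or $G_2$ is a link of $G$, and $\eta_2(v)=\eta_2(t)=0$. So this is a quadruple of the required form, and $\lambda=\lambda_1+\lambda_2$.

The polynomial in (i) for $G_2$ omits the edge $vt$. Hence the polynomial for $G$ is the product of those for $G_1$ and $G_2$, and (i) follows from Lemma~\ref{lem:glue}. Property (ii) is inherited. Property (iii) holds because $\lambda_2(t)=0$, and because $G_1$ has a mark only if $G$ has one.

It remains to verify (iv). Each of $w_2,\ldots,w_{j-1}$ has the same type in $G$ as in $G_2$, and each of $w_j,\ldots,w_m$ has the same type in $G$ as in $G_1$. The vertices that precede $t$ in its segment are normal, as they lie in the terminal segment of $G_2$. So (iv) holds for every segment other than $S$.

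For $S$, observe that $v$ is not the tail of a link in $L$. Also $\lambda_2(v)\le1$, and $\lambda_2(v)=0$ if $G_2$ has no mark. Since $v$ is the last vertex of its segment in $G_1$,
\begin{equation}\label{eq:mu}
\mu(v)=
\begin{cases}
\mu_1(v)+\lambda_2(v)&\text{if }S=\{v\},\\
\mu_1(v)+\lambda_2(v)-1&\text{if }S\ne\{v\}.
\end{cases}
\end{equation}
In (a) and (b) the vertex $v$ is normal in $G_1$. In (b) and (c) the segment $S$ is free in $G$.

Suppose that $S=\{v\}$. In (a) and (c) the graph $G_2$ has no mark, so $v$ keeps the type it has in $G_1$. In (b), equation~\eqref{eq:mu} shows that $v$ is normal or overloaded. Each of these outcomes is allowed by (iv).

Suppose that $S\neq\{v\}$. In (a) and (b), the vertex $v$ is normal by~\eqref{eq:mu}, and $S-v$ is free in $G_2$ only if $S$ is free in $G$. In (c), if $v$ is heavy in $G_1$, then it is heavy in $G$ by~\eqref{eq:mu}, and all vertices of $S-v$ are normal because $S-v$ is marked in $G_2$. If $v$ is not heavy in $G_1$, then $\eta(v)=1$, $\mu_1(v)\le5$ and $\lambda_2(v)=0$. So $v$ is normal in $G$, and at most one vertex of $S-v$ is not normal. Thus (iv) holds.

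\medskip
\noindent{\bf Case 2} The vertex $v$ is incident with no chord.

Put $b=w_2$; possibly $b=x$. Let $y=u_0,u_1,\ldots,u_k,u_{k+1}=b$ be the neighbours of $v$ in their order around $v$, where $k\ge0$. The vertices $u_1,\ldots,u_k$ are interior. The inner faces at $v$ are $f_i=vu_iu_{i+1}$ for $0\le i\le k$. The path $U=u_1\ldots u_k$ is induced, since any further edge between its vertices would form a separating triangle with $v$.

The graph $G'=G-v$ is a near triangulation with boundary cycle $xyu_1\ldots u_kw_2\ldots w_m$, or it is the edge $xy$. We define a frame of $(G',x,y)$. Its segments are $U$, $S-v$ and the segments of $G$ other than $S$, where empty paths are discarded. Its mark is placed as follows.
\begin{itemize}
\item If the mark of $G$ is on the vertex $v$, then mark the segment $U$ if $k\ge1$, and mark nothing if $k=0$.
\item If $S=\{v\}$ and the mark of $G$ is on this segment, then mark the vertex $b$ if $b\ne x$, and mark nothing if $b=x$.
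\item Otherwise $G'$ inherits the mark of $G$, if there is one; a mark on $S$ passes to $S-v$.
\end{itemize}
Let $(H',L',\varphi',\eta')$ be a solution for $G'$, with associated functions $\lambda'$ and $\mu'$, and put $P'=P_{E(G')\setminus(H'+xy)}$. The types of the vertices of $U$ always refer to this solution. Let $A$ be the set of vertices of $U$ that are not heavy.

We first make a preliminary extension to $G$. Let
\[
H_0=H'\cup\{vu: u\in V(U)\setminus A\},\qquad L_0=L'\setminus E(U),
\]
and extend $\varphi'$ to $\varphi_0$ by the following rules.
\begin{itemize}
\item For $0\le i<k$, assign $f_i$ to $u_i$ if $u_iu_{i+1}\in L'$, and to $u_{i+1}$ otherwise. Note that $u_0u_1$ is not a link.
\item If $k\ge1$, assign $f_k$ to $v$ if $u_k$ is overloaded, and to $u_k$ otherwise.
\item If $k=0$, assign $f_0$ to $y$ if the mark of $G$ is on the vertex $v$, and to $v$ otherwise.
\end{itemize}
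Let $\lambda_0$ be the load determined by $H_0$, $L_0$ and $\varphi_0$.

We compare $\lambda_0(u_i)$ with $\lambda'(u_i)$ for $1\le i\le k$. If $u_i$ is the tail of a link in $L'$, then the two units contributed by this link are replaced by one edge and one face, which makes no change. Next, $u_i$ gains exactly one unit from the side of $u_{i-1}$. This unit is the edge $u_{i-1}u_i$ if that edge is in $L'$, and it is the face $f_{i-1}$ otherwise. The vertex $u_i$ also gains the edge $vu_i$ if it is heavy, which adds $\eta'(u_i)-1$. Finally, $u_k$ gains $f_k$ unless it is overloaded. So $\lambda_0(u_i)=\mu'(u_i)-1$ if $u_i$ is overloaded, and $\lambda_0(u_i)=\mu'(u_i)$ otherwise. Therefore
\begin{equation}\label{eq:children}
\lambda_0(u_i)\le 4\qquad\text{for }1\le i\le k.
\end{equation}
At most one vertex of $U$ is heavy or overloaded, and there is none if $U$ is marked. Together with the rule for $k=0$, this gives
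\begin{equation}\label{eq:parent}
\lambda_0(v)\le1,\quad\text{and $\lambda_0(v)=0$ if the mark of $G$ is on the vertex $v$.}
\end{equation}
At all other vertices $\lambda_0=\lambda'$, unless $f_0$ is assigned to $y$. In that event $G$ has a mark, $G'$ has none, and $\lambda_0(y)=1$.

Define $\eta=\eta'+\sum_{u\in A}\one_u$ on $V(G')$, so that $\eta=2$ on $U$. In each subcase below we choose $\eta(v)$ and make a small change to $(H_0,L_0,\varphi_0)$. Unless stated otherwise, $L=L_0$ and $\varphi=\varphi_0$. The loads on $U$ will stay as in~\eqref{eq:children}, so (ii) will hold. It then suffices to verify (i), and to verify (iii) and (iv) at $v$ and at any other boundary vertex whose load or mark changes. We write $P$ for the polynomial in (i).

\smallskip
\noindent{\bf Case 2-1} $S\ne\{v\}$.

Here $vb$ is a link. Let $H=H_0+vb$, $L=L_0+vb$ and $\eta(v)=1$. Then
\[
P=P'\,\ell_{vy}\prod_{u\in A}\ell_{vu}.
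\]
Since $\eta(y)=0$, a term of the expansion that contributes to $[\eta]P$ takes $X_v$ from $\ell_{vy}$. It must then take $X_u$ from $\ell_{vu}$ for every $u\in A$. So $[\eta]P$ is a non-zero multiple of $[\eta']P'$, and (i) holds. The link $vb$ adds $2$ to the load of $v$ and nothing to the load of $b$. As $v$ is not the last vertex of $S$, \eqref{eq:parent} gives $\mu(v)\le4$. Thus $v$ is normal, and we have a solution.

\smallskip
\noindent{\bf Case 2-2} $S=\{v\}$, and this segment is marked.

Let $\eta(v)=1$. If $b\ne x$, let $H=H_0+vb$. Then (i) holds as in Case 2-1. The load of $b$ increases by one, but $b$ is marked in $G'$ and not in $G$. So $\mu(b)=\mu'(b)$, and $b$ keeps its type.

If $b=x$, let $H=H_0+vy$. Then (i) holds as in Case 2-1, with $\ell_{vx}$ in place of $\ell_{vy}$. Since $G'$ has no mark, $\lambda(y)=1$, which (iii) allows.

For both choices $\lambda(v)\le2$ and $\varepsilon(v)=1$. Thus $v$ is normal, and we have a solution.

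\smallskip
\noindent{\bf Case 2-3} $S=\{v\}$, and this segment is free.

For $u\in A$, put
\[
c(u)=[\eta'+\one_u-\one_b]P'.
\]
First try $H=H_0$ and $\eta(v)=2$. Then
\[
P=P'\,\ell_{vy}\,\ell_{vb}\prod_{u\in A}\ell_{vu}.
\]
A term that contributes to $[\eta]P$ takes $X_v$ from $\ell_{vy}$ and from exactly one other factor. Hence
\begin{equation}\label{eq:try}
[\eta]P=\gamma_b\,[\eta']P'+\sum_{u\in A}\gamma_u\,c(u)
\end{equation}
for some non-zero scalars $\gamma_b$ and $\gamma_u$. If this coefficient is non-zero, then (i) holds. Moreover $\mu(v)\le4$ by~\eqref{eq:parent}, so $v$ is heavy and we have a solution.

Suppose that the coefficient in~\eqref{eq:try} is zero. Since $[\eta']P'\ne0$, there is a vertex $u_i\in A$ with $c(u_i)\neq0$. Choose it with $i$ as small as possible. We now set $\eta(v)=1$ instead. The edges $vy$ and $vb$ will again stay outside $H$. So a contributing term takes $X_v$ from $\ell_{vy}$ and from no other factor.

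If $u_{i-1}u_i\notin L'$, then $\varphi_0$ assigns $f_{i-1}$ to $u_i$. Let $H=H_0+vu_i$, and reassign $f_{i-1}$ to $v$. Then
\[
P=P'\,\ell_{vy}\,\ell_{vb}\prod_{u\in A\setminus\{u_i\}}\ell_{vu},
\]
and $[\eta]P$ is a non-zero multiple of $c(u_i)$.

If $u_{i-1}u_i\in L'$, then $i\ge2$, and $u_{i-1}$ is not heavy because it is the tail of this link. So $u_{i-1}\in A$, and $c(u_{i-1})=0$ by the choice of $i$. Let
\[
H=H_0-u_{i-1}u_i+vu_{i-1}+vu_i.
\]
Writing $\ell_{u_{i-1}u_i}=\alpha X_{u_{i-1}}+\beta X_{u_i}$, we have
\[
P=P'\,(\alpha X_{u_{i-1}}+\beta X_{u_i})\,\ell_{vy}\,\ell_{vb}\prod_{u\in A\setminus\{u_{i-1},u_i\}}\ell_{vu}.
\]
So $[\eta]P$ is a non-zero multiple of
\[
[\eta'+\one_{u_{i-1}}+\one_{u_i}-\one_b]\bigl(P'\,(\alpha X_{u_{i-1}}+\beta X_{u_i})\bigr)
=\alpha\,c(u_i)+\beta\,c(u_{i-1})=\alpha\,c(u_i)\ne0.
\]

Thus (i) holds in both situations. In both, the load of $v$ is $\lambda_0(v)+2$, and every other vertex $w$ still has load $\lambda_0(w)$. By~\eqref{eq:parent} we get $\mu(v)\le5$. Hence $v$ is normal or overloaded, which (iv) allows because $S$ is free. This completes the induction.
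\end{proof}

\section{Proof for all planar graphs}\label{sec:all}

Separating triangles are handled by a second induction, in which the inside of a triangle contributes to $H$ at most one edge that meets the triangle. For a triangulation $G$, let $E^\circ(G)$ be the set of edges that are not on the boundary cycle.

\begin{theorem}\label{thm:triangle}
Let $G$ be a weighted triangulation, and let $x,y,z$ be its boundary vertices, named in any order. Then there are $H\subseteq E^\circ(G)$ and $\eta\colon V(G)\to\{0,1,2\}$ with the following properties.
\begin{itemize}
\item[\rm(i)] $[\eta]P_{E^\circ(G)\setminus H}\ne0$, and $\eta(x)=\eta(y)=\eta(z)=0$.
\item[\rm(ii)] $\deg_H(w)\le4$ for every interior vertex $w$.
\item[\rm(iii)] $\deg_H(x)=\deg_H(y)=0$ and $\deg_H(z)\le1$.
\end{itemize}
\end{theorem}

\begin{proof}
We argue by induction on $|V(G)|$. If $G$ is a triangle, take $H=\emptyset$ and $\eta=0$. Otherwise, let $G_0$ be obtained from $G$ by deleting all vertices that lie inside a separating triangle. The open discs bounded by two triangles of a plane graph are nested or disjoint. So $G_0$ is a triangulation with boundary $xyz$ and no separating triangle. For an inner face $f$ of $G_0$, let $G_f$ be the triangulation formed by the boundary of $f$ and the part of $G$ inside it. Each $G_f$ has fewer vertices than $G$. The set $E^\circ(G)$ is the disjoint union of $E^\circ(G_0)$ and the sets $E^\circ(G_f)$.

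Apply Theorem~\ref{thm:core} to $(G_0,x,y)$, with segments $\{z\}$ and $\{x\}$ and with no mark. There are no links, so we obtain a solution $(H_0,\emptyset,\varphi,\eta_0)$ whose load is
\[
\lambda(w)=\deg_{H_0}(w)+|\varphi^{-1}(w)|.
\]
Since $\lambda(x)=\lambda(y)=0$, neither $zx$ nor $zy$ is in $H_0$. Since $\eta_0(x)=\eta_0(y)=0$, every term that contributes to the coefficient in Theorem~\ref{thm:core}(i) takes $X_z$ from both $\ell_{zx}$ and $\ell_{zy}$. Hence $\eta_0(z)=2$ and
\[
[\eta_0-2\cdot\one_z]P_{E^\circ(G_0)\setminus H_0}\ne0.
\]
In particular $z$ is heavy. So $\lambda(z)+2+1=\mu(z)\le4$, that is, $\lambda(z)\le1$.

For each inner face $f$ of $G_0$, apply the induction hypothesis to $G_f$ with $\varphi(f)$ in the role of $z$. This gives $H_f$ and $\eta_f$. Put
\[
H=H_0\cup\bigcup_f H_f,\qquad \eta=\eta_0-2\cdot\one_z+\sum_f\eta_f.
\]
Each $\eta_f$ is supported on the interior vertices of $G_f$, and all edges at these vertices belong to $E^\circ(G_f)$. So $\eta$ takes values in $\{0,1,2\}$, and (i) follows by applying Lemma~\ref{lem:glue} once for each face. An interior vertex of $G_f$ has degree at most $4$ in $H$. A vertex $w$ of $G_0$ is incident with at most one edge of $H_f$, and with none unless $\varphi(f)=w$. Thus $\deg_H(w)\le\lambda(w)$, which gives (ii) and (iii).
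\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
If a product of polynomials contains a monomial with all exponents at most $2$, then so does each factor. Hence the statement passes from a graph to its subgraphs. After adding vertices and edges, with arbitrary weights on the new edges, we may assume that $G$ is a triangulation with boundary $xyz$.

Take $H$ and $\eta$ from Theorem~\ref{thm:triangle}. The monomial $X_yX_z^2$ arises in exactly one way in $\ell_{xy}\ell_{zx}\ell_{zy}$, so its coefficient is non-zero. Since $\eta$ vanishes on $x$, $y$ and $z$, Lemma~\ref{lem:glue} gives
\[
[\eta+\one_y+2\cdot\one_z]P_{E(G)\setminus H}\ne0.
\]
All exponents of this monomial are at most $2$, and every vertex is incident with at most four edges of $H$.
\end{proof}

\section{Proof of $4$-defective DP-$3$-colourability}\label{sec:DP}

We use Alon's Combinatorial Nullstellensatz~\cite{Alon}, which states the following. Let $Q$ be a polynomial over a field $\F$, and suppose that $[\eta]Q\neq0$ and $\sum_v\eta(v)=\deg Q$. If $T_v\subseteq\F$ and $|T_v|>\eta(v)$ for every $v$, then $Q$ is non-zero at some point of $\prod_vT_v$. Encoding $3$-fold covers by polynomials over $\F_3$, as we do below, is an idea of Kaul and Mudrock~\cite{KM}.

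\begin{proof}[Proof of Theorem~\ref{thm:DP}]
Let $G$ be a planar graph with a $3$-fold cover. Enlarging the matchings can only create conflicts, so we may assume that they are all perfect. Identify the colours of each vertex with the elements of $\F_3$. The six permutations of $\F_3$ are exactly the maps $s\mapsto as+c$ with $a\ne0$. So for each edge $e=uv$, with its ends in a fixed order, there are $a_e\ne0$ and $c_e$ in $\F_3$ such that colour $s$ of $u$ is matched with colour $a_es+c_e$ of $v$.

Apply Theorem~\ref{thm:weighted} over $\F_3$ to the weighting $\ell_e=X_v-a_eX_u$. We obtain an edge set $H$ of maximum degree at most $4$ and a function $\eta\le2$ with $[\eta]P_{E(G)\setminus H}\ne0$. The homogeneous part of highest degree of
\[
Q=\prod_{e\in E(G)\setminus H}(\ell_e-c_e)
\]
is $P_{E(G)\setminus H}$. Hence $[\eta]Q\ne0$ and $\sum_v\eta(v)=\deg Q$. By the Combinatorial Nullstellensatz, $Q$ is non-zero at some point of $\F_3^{V(G)}$. This point is a selection of colours in which every conflict belongs to $H$. So each vertex is incident with at most four conflicts.
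\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Alon} N. Alon. Combinatorial Nullstellensatz. \emph{Combin. Probab. Comput.}, 8:7--29, 1999.

\bibitem{AT} N. Alon and M. Tarsi. Colorings and orientations of graphs. \emph{Combinatorica}, 12:125--134, 1992.

\bibitem{And} J. Anderson. Defective correspondence coloring of planar graphs. arXiv:2411.15336, 2024.

\bibitem{BGGSZ} B. Bosek, J. Grytczuk, G. Gutowski, O. Serra, and M. Zaj\c{a}c. Graph polynomials and group coloring of graphs. \emph{European J. Combin.}, 102:103505, 2022.

\bibitem{CCKPSZ} E.-K. Cho, I. Choi, R. Kim, B. Park, T. Shan, and X. Zhu. Decomposing planar graphs into graphs with degree restrictions. \emph{J. Graph Theory}, 101:165--181, 2022.

\bibitem{CCW} L. J. Cowen, R. H. Cowen, and D. R. Woodall. Defective colorings of graphs in surfaces: partitions into subgraphs of bounded valency. \emph{J. Graph Theory}, 10:187--195, 1986.

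\bibitem{DP} Z. Dvo\v{r}\'ak and L. Postle. Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8. \emph{J. Combin. Theory Ser. B}, 129:38--54, 2018.

\bibitem{EH} N. Eaton and T. Hull. Defective list colorings of planar graphs. \emph{Bull. Inst. Combin. Appl.}, 25:79--87, 1999.

\bibitem{Gon} D. Gon\c{c}alves. Covering planar graphs with forests, one having bounded maximum degree. \emph{J. Combin. Theory Ser. B}, 99:314--322, 2009.

\bibitem{GZ} J. Grytczuk and X. Zhu. The Alon--Tarsi number of a planar graph minus a matching. \emph{J. Combin. Theory Ser. B}, 145:511--520, 2020.

\bibitem{GHKZ} G. Gutowski, M. Han, T. Krawczyk, and X. Zhu. Defective 3-paintability of planar graphs. \emph{Electron. J. Combin.}, 25(2):P2.34, 2018.

\bibitem{KM} H. Kaul and J. A. Mudrock. Combinatorial Nullstellensatz and DP-coloring of graphs. \emph{Discrete Math.}, 343:112115, 2020.

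\bibitem{KKZ} R. Kim, S.-J. Kim, and X. Zhu. The Alon--Tarsi number of subgraphs of a planar graph. arXiv:1906.01506, 2019.

\bibitem{Schauz} U. Schauz. Flexible color lists in Alon and Tarsi's theorem, and time scheduling with unreliable participants. \emph{Electron. J. Combin.}, 17:R13, 2010.

\bibitem{Skr} R. \v{S}krekovski. List improper colourings of planar graphs. \emph{Combin. Probab. Comput.}, 8:293--299, 1999.

\bibitem{Tho} C. Thomassen. Every planar graph is 5-choosable. \emph{J. Combin. Theory Ser. B}, 62:180--181, 1994.

\bibitem{Zhu} X. Zhu. The Alon--Tarsi number of planar graphs. \emph{J. Combin. Theory Ser. B}, 134:354--358, 2019.

\end{thebibliography}

\end{document}
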